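\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\db}{\bar\partial}
\newcommand{\Herm}{\mathrm{Herm}_0}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}
\title{A fixed point proof that there are no fake planes, Hirzebruch surfaces or quadrics in the smooth category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

This note gives a short proof of the following result of Tyurin ([T], Theorems 5.1--5.3). A surface is always smooth, complex and projective, and $F_n$ is the $n$-th Hirzebruch surface.

\head{Main Theorem.} {\it A surface diffeomorphic to $\CP^2$ is isomorphic to $\CP^2$. A surface diffeomorphic to $F_1$ is isomorphic to some $F_{2n+1}$. A surface diffeomorphic to $S^2\times S^2$ is isomorphic to some $F_{2n}$.}
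\medskip

The case of the plane goes back to Yau [Y]. Tyurin's proof uses instanton moduli spaces, as does the extension to all rational surfaces by Friedman and Qin [F-Q]. The simplest earlier proofs known to us are those of Okonek and Teleman [O-T~1], [O-T~2] and of Friedman and Morgan [F-M]. They are short once the Seiberg--Witten invariant has been constructed and computed. For that one forms the moduli space of monopoles, proves its compactness, makes it smooth by the Sard--Smale theorem, and compares metrics by a cobordism. One then solves the equations for a K\"ahler metric and checks that the solution is nondegenerate.

We need none of these steps, and we define no invariant. We join a metric $g_0$ of positive scalar curvature to a K\"ahler metric $g_1$ by a path $g_t$. Then we write a monopole-type system in which $t$ is one of the {\it unknowns} and the nonlinear term is bounded and proportional to $t$. A variant of Schauder's fixed point theorem, proved in Section 2, gives one solution. Two applications of the Weitzenb\"ock formula show that this solution has $t=0$. There the system yields an inequality for the canonical class, which forces the surface to be rational. The only analysis we quote is linear.

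The ingredients have the following sources. The system modifies Witten's equations, and Lemmas 3.2 and 3.3 adapt his two vanishing arguments ([W]; see also [F-M], \S2). Bounded nonlinear terms were used by Furuta and Matsuo [Fu-M], who still work with moduli spaces and the invariant. Spinors of unit norm appear in the blown-up equations of [K-M~2], and finite-dimensional reduction of the monopole equations in [Fu]. Our use of the index corresponds to the wall crossing formula of [K-M~1], which is combined with vanishing theorems in [O-T~3]. Exceptional curves are handled in Section 4 as in [O-T~1]. Our contribution is the single fixed point problem of Section 3, which replaces the construction, the invariance and the computation of the invariant.

\section{$Spin^{\C}$-structures along a path of metrics}

Let $S$ be a surface with $p_g=q=0$ and canonical class $K$. Then $b_1=0$ and $b_2^+=2p_g+1=1$. Fix a K\"ahler metric $g_1$ with K\"ahler form $\omega$ and any Riemannian metric $g_0$. Put
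\[ g_t=(1-t)g_0+tg_1,\qquad 0\le t\le 1, \]
and let $s_t$ be the scalar curvature of $g_t$. We write $L^p_k$ for the Sobolev space with $k$ derivatives in $L^p$.

We first recall the standard linear facts about Dirac operators (see [M]). A Hermitian holomorphic line bundle $E$ defines a $Spin^{\C}$-structure for $g_1$, with spinor bundles
\[ W^+=E\oplus(\Lambda^{0,2}\otimes E),\qquad W^-=\Lambda^{0,1}\otimes E \tag{1.1} \]
and Clifford multiplication $\rho_1$, where $\rho_1(\xi)^2=-|\xi|^2$. Let $A$ be the Chern connection on $\det W^+=E^2\otimes K^{-1}$. Its curvature is $i\kappa$, where $\kappa$ is a closed real $(1,1)$-form and, in additive notation,
\[ [\kappa]=2\pi(K-2E). \tag{1.2} \]

Composing $\rho_1$ with the positive symmetric isometry $(T^*S,g_t)\to(T^*S,g_1)$ gives a Clifford multiplication $\rho_t$ for $g_t$ on the same Hermitian bundles. Let $\Herm$ be the bundle of trace-free Hermitian endomorphisms of $W^+$. For a real 2-form $\theta$ put
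\[ \gamma_t(\theta)=\tfrac i2\,\rho_t(\theta)|_{W^+}. \]
The map $\gamma_t$ kills the $g_t$-anti-self-dual forms and takes the self-dual ones isomorphically onto $\Herm$.

Let $a$ be a continuous real 1-form. The metric $g_t$ and the connection $A+ia$ define a spin connection $\nabla_{t,a}$ and a Dirac operator
\[ D_{t,a}=D_{t,0}+\tfrac i2\rho_t(a):\ L^2_1(W^+)\to L^2(W^-). \]
This operator is Fredholm and depends norm-continuously on $(t,a)\in[0,1]\times C^0$. With the $L^2$ products of $g_t$, the Weitzenb\"ock formula reads
\[ (D_{t,a}\varphi,D_{t,a}\psi)=(\nabla_{t,a}\varphi,\nabla_{t,a}\psi)+\tfrac14(s_t\varphi,\psi)+(\gamma_t(\kappa+da)\varphi,\psi). \tag{1.3} \]
By density it holds for $a\in L^8_1$ and $\varphi,\psi\in L^2_1$, since $L^8_1\subset C^0$ and $L^2_1\subset L^4$.

At the K\"ahler end, $\nabla_{1,a}$ preserves the splitting (1.1) of $W^+$. In this splitting
\[ \gamma_1(\omega)=\mathrm{diag}(1,-1),\qquad \gamma_1(\theta)\ \text{is diagonal}\iff\theta^{0,2}=0, \tag{1.4} \]
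and for a spinor with components $\alpha,\beta$
\[ D_{1,a}(\alpha+\beta)=\sqrt2\,(\db_a\alpha+\db_a^*\beta),\qquad \db_a=\db+\tfrac i2a^{0,1}. \tag{1.5} \]
In particular every $D_{t,a}$ has complex index $\chi(E)$.

Let $\mathcal A$ be the space of real 1-forms of class $L^8_1$ that are coclosed for $g_1$.

\head{Lemma 1.1.} {\it For every $t$ the operator
\[ T_t:\mathcal A\oplus\R\to L^8(\Herm),\qquad T_t(a,\lambda)=\gamma_t(da+\lambda\omega) \]
is an isomorphism, and $T_t^{-1}$ is norm-continuous in $t$.}

\head{Proof.} If $T_t(a,\lambda)=0$, then $\theta=da+\lambda\omega$ is anti-self-dual for $g_t$. By Stokes' theorem
\[ \lambda^2\int\omega\wedge\omega=\int\theta\wedge\theta=-\|\theta\|^2 . \]
Hence $\lambda=0$ and $da=0$. Since $b_1=0$, also $a=0$.

By Hodge theory, the self-dual parts of the forms $da$, $a\in L^8_1$, fill a subspace of codimension $b_2^+=1$ in the self-dual forms of class $L^8$. Every such $a$ differs from an element of $\mathcal A$ by an exact form. So $T_t(\mathcal A)$ has codimension one, and by injectivity it does not contain $T_t(0,1)$. Thus $T_t$ is onto. Finally $T_t$ is norm-continuous in $t$, hence so is its inverse. \done

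\section{The fixed point lemma}

The next lemma extends Schauder's theorem and is close in spirit to the parametrized Borsuk--Ulam theorems of [D]. Steps 2 and 3 of the proof are the usual reductions of Schauder and of Atiyah--J\"anich.

\head{Lemma 2.1.} {\it Let $B$ be a nonempty compact convex subset of a Banach space. Let $D_b:X\to Y$, $b\in B$, be a norm-continuous family of Fredholm operators of index $1$ between complex Hilbert spaces, and let $\mathbb P(X)$ be the space of complex lines in $X$. For every continuous map $h:B\times\mathbb P(X)\to B$ there is a pair $(b,\ell)$ with}
\[ \ell\subset\ker D_b,\qquad h(b,\ell)=b. \tag{2.1} \]

\head{Proof.} 1) Suppose that $X=\C^{n+1}$, $Y=\C^n$ and $B\subset\R^m$. Extend $D$ and $h$ to all $b\in\R^m$ by a retraction $\R^m\to B$. Choose $b_0\in B$ and a linear surjection $P:X\to Y$. For $0\le\tau\le1$ the formula
\[ \zeta_\tau(b,\ell)=\Bigl(b-\tau h(b,\ell)-(1-\tau)b_0,\ \ \bigl(\tau D_b+(1-\tau)P\bigr)|_\ell\Bigr) \]
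defines a section of the bundle $\R^m\oplus\mathcal O(1)^{\oplus n}$ over $\R^m\times\CP^n$. The rank of this bundle equals the dimension of the base. By convexity all zeros lie in the compact set $B\times\CP^n$. The section $\zeta_0$ has exactly one zero, $(b_0,\ker P)$, and it is nondegenerate. By homotopy invariance of the mod 2 intersection number, $\zeta_1$ has a zero. This is (2.1).

2) Keep $X$ and $Y$, and let $B$ be arbitrary. Cover $B$ by finitely many open $\varepsilon$-balls with centres $b_j\in B$, and take a subordinate partition of unity $f_j$. The map $p(b)=\sum f_j(b)b_j$ moves points by less than $\varepsilon$. Apply 1) to $p\circ h$ on the convex hull of the $b_j$. We get $(b,\ell)$ with $\ell\subset\ker D_b$ and $\|h(b,\ell)-b\|<\varepsilon$. As $\varepsilon\to0$, a subsequence converges in the compact space $B\times\CP^n$ to a solution of (2.1).

3) In general, surjectivity is an open condition and $B$ is compact. So there is a subspace $V\subset Y$ of finite dimension $n$ such that all the induced maps $D_b:X\to Y/V$ are onto. Their kernels $D_b^{-1}(V)$ form a vector bundle of rank $n+1$ over $B$. It is trivial because $B$ is contractible. Choose a trivialization $j_b:\C^{n+1}\to D_b^{-1}(V)$ and apply 2) to the operators $D_bj_b:\C^{n+1}\to V$ and the map $h(b,j_b\ell)$. \done

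\section{Algebraic surfaces of positive scalar curvature}

We keep the notation of Section 1. Let $\omega_0$ be a nonzero closed $g_0$-self-dual form. The classes of $\omega_0$ and $\omega$ have positive square and $b_2^+=1$, so they are not orthogonal. Choose the sign of $\omega_0$ so that $\omega_0\cdot\omega>0$.

\head{Theorem 3.1.} {\it Suppose that $s_0>0$, $\chi(E)=1$ and $H^2(S,E)=0$. Then}
\[ (K-2E)\cdot\omega_0<0. \tag{3.1} \]

For $\psi$ in a fibre of $W^+$ put
\[ \sigma(\psi)=\frac{\psi\otimes\psi^*-\frac12|\psi|^2\,\mathrm{id}}{1+|\psi|^2}\in\Herm . \]
The map $\sigma$ is bounded and Lipschitz, and $\sigma(z\psi)=\sigma(\psi)$ for $|z|=1$. Since $s_0>0$ and $s_t$ is smooth in $t$, there are positive constants $c$ and $v$ such that
\[ s_t>-ct,\qquad \mathrm{vol}(S,g_t)\le v\qquad(0\le t\le 1). \tag{3.2} \]
Set $R=c(1+v)/2$. Consider the system
\[ D_{t,a}\psi=0,\qquad \|\psi\|_{L^2(g_t)}=1,\qquad \gamma_t(\kappa+da+\lambda\omega)=Rt\,\sigma(\psi) \tag{3.3} \]
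in the unknowns $t\in[0,1]$, $a\in\mathcal A$, $\lambda\in\R$ and $\psi\in L^2_1(W^+)$. The theorem will follow from three lemmas on the sign of $\lambda$, all under its hypotheses.

\head{Lemma 3.1.} {\it The system {\rm(3.3)} has a solution such that}
\[ \lambda>0\ \Rightarrow\ t=0,\qquad\quad \lambda<0\ \Rightarrow\ t=1. \tag{3.4} \]

\head{Proof.} Given $t$ and a complex line $\ell\subset L^2_1(W^+)$, choose $\psi\in\ell$ of unit norm in $L^2(g_t)$ and put
\[ \bigl(\hat a(t,\ell),\hat\lambda(t,\ell)\bigr)=T_t^{-1}\bigl(Rt\,\sigma(\psi)-\gamma_t(\kappa)\bigr). \]
This does not depend on the choice of $\psi$. As $\sigma$ is bounded and Lipschitz,
\[ \|\sigma(\psi)-\sigma(\psi')\|_{L^8}^8\le\mathrm{const}\,\|\psi-\psi'\|_{L^2}^2 . \]
So $\hat a$ and $\hat\lambda$ are continuous by Lemma 1.1. Again because $\sigma$ is bounded, all values of $\hat a$ lie in one ball of $\mathcal A$. The embedding $L^8_1\subset C^0$ is compact, so the closure $B_0$ of this ball in $C^0$ is compact and convex.

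Let $r:\R\to[0,1]$ be the nearest point retraction. Apply Lemma 2.1 to $B=[0,1]\times B_0$, the operators $D_{t,a}$ of index $\chi(E)=1$, and the map
\[ h\bigl((t,a),\ell\bigr)=\bigl(r(t-\hat\lambda(t,\ell)),\ \hat a(t,\ell)\bigr). \]
We obtain $t,a,\ell$ with $\ell\subset\ker D_{t,a}$ and $a=\hat a(t,\ell)\in\mathcal A$. With $\lambda=\hat\lambda(t,\ell)$ and a unit vector $\psi\in\ell$, this solves (3.3). The remaining equation $t=r(t-\lambda)$ gives (3.4). \done

\head{Lemma 3.2.} {\it Every solution of {\rm(3.3)} satisfies $\lambda\,(\gamma_t(\omega)\psi,\psi)>0$. In particular $\lambda\ne0$.}

\head{Proof.} Integrals are taken for $g_t$. By the Cauchy--Schwarz inequality,
\[ 1=\Bigl(\int|\psi|^2\Bigr)^2\le\int\bigl(1+|\psi|^2\bigr)\int\frac{|\psi|^4}{1+|\psi|^2}\le(1+v)\int\frac{|\psi|^4}{1+|\psi|^2}. \]
Put $\varphi=\psi$ in (1.3) and substitute (3.3). Using (3.2), we get
\begin{align*}
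\lambda\,(\gamma_t(\omega)\psi,\psi)&=\|\nabla_{t,a}\psi\|^2+\frac14\int s_t|\psi|^2+\frac{Rt}2\int\frac{|\psi|^4}{1+|\psi|^2}\\
&>-\frac{ct}4+\frac{Rt}{2(1+v)}=0. \tag*{$\square$}
\end{align*}

\head{Lemma 3.3.} {\it Every solution of {\rm(3.3)} with $t=1$ has $\lambda>0$.}

\head{Proof.} Write $\psi=\alpha+\beta$ according to (1.1), so that $D_{1,a}\alpha=-D_{1,a}\beta$. Apply (1.3) to the pair $\alpha,\beta$ and substitute (3.3). The terms with $\nabla_{1,a}$, $s_1$ and $\gamma_1(\omega)$ vanish, because these operators preserve the orthogonal splitting. What remains is
\[ -\|D_{1,a}\beta\|^2=R\,(\sigma(\psi)\alpha,\beta)=R\int\frac{|\alpha|^2|\beta|^2}{1+|\psi|^2}. \]
So both sides are zero. Thus $\db_a^*\beta=0$ by (1.5), and $\sigma(\psi)$ is diagonal almost everywhere.

The forms $\kappa$ and $\omega$ have type $(1,1)$, so (3.3) and (1.4) now give $\db a^{0,1}=0$. Since $q=0$, we have $\frac i2a^{0,1}=\db u$ for a function $u\in L^8_2\subset C^1$. Then $\db_a=e^{-u}\,\db\,e^{u}$, and $\db_a^*\beta=0$ becomes $\db^*(e^{-\bar u}\beta)=0$. So $e^{-\bar u}\beta$ is a harmonic $(0,2)$-form with values in $E$. It vanishes because $H^2(S,E)=0$.

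Hence $\psi=\alpha$, and $(\gamma_1(\omega)\psi,\psi)=1$ by (1.4). Lemma 3.2 gives $\lambda>0$. \done

\head{Proof of Theorem 3.1.} Take the solution given by Lemma 3.1. By Lemma 3.2 it has $\lambda\neq0$. If $\lambda<0$, then $t=1$, against Lemma 3.3. So $\lambda>0$ and $t=0$. The last equation of (3.3) now says that $\kappa+da+\lambda\omega$ is anti-self-dual for $g_0$, so its wedge product with $\omega_0$ is zero. Integrating and using (1.2), we find
\[ 2\pi(K-2E)\cdot\omega_0=-\lambda\,\omega\cdot\omega_0<0. \tag*{$\square$} \]

\section{Applications}

Besides Riemann--Roch, Serre duality and adjunction, we use two classical theorems ([B], Chapter V). The first is Castelnuovo's criterion: a surface with $q=0$ and $H^0(2K)=0$ is rational. The second says that a rational surface is $\CP^2$ or is obtained from some $F_n$ by a possibly empty sequence of blow-ups.

The following statement is the case $p_g=q=0$ of [F-M], Corollary 1.5; for minimal surfaces see also [L]. We deduce it from Theorem 3.1.

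\head{Theorem 4.1.} {\it A surface $S$ with $p_g=q=0$ that carries a Riemannian metric $g_0$ of positive scalar curvature is rational.}

\head{Proof.} Suppose not, and contract $(-1)$-curves to reach a minimal surface $S'$. By Castelnuovo's criterion $2K_{S'}$ is effective, possibly zero. An irreducible curve $C$ with $K_{S'}\cdot C<0$ would therefore have $C^2<0$, and would be a $(-1)$-curve by adjunction. So $K_{S'}$ is nef, and its pull-back $N$ to $S$ satisfies $N^2\ge0$ and $N\cdot\omega\ge0$. Thus $N$ and $\omega_0$ lie in the same closed half of the positive cone of a form with $b_2^+=1$, and
\[ N\cdot\omega_0\ge0. \tag{4.1} \]

Write $K=N+E_1+\dots+E_k$ with $k\ge0$, where the $E_i$ are the total transforms of the exceptional curves. They are effective, $E_i\cdot E_j=-\delta_{ij}$ and $K\cdot E_i=-1$. Let $E$ be the sum of those $E_i$ for which $E_i\cdot\omega_0<0$. Then $E^2=K\cdot E$, so
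\[ \chi(E)=1+\tfrac12E\cdot(E-K)=1,\qquad h^2(E)=h^0(K-E)\le p_g=0. \]
Hence Theorem 3.1 applies to $E$. But by (4.1)
\[ (K-2E)\cdot\omega_0=N\cdot\omega_0+\sum_i|E_i\cdot\omega_0|\ge0, \]
which contradicts (3.1). \done

\head{Lemma 4.1.} {\it The manifolds $\CP^2$, $S^2\times S^2$ and $F_1$ carry metrics of positive scalar curvature.}

\head{Proof.} For the first two, take the Fubini--Study metric and the product of round metrics. The third is the quotient of the product of round spheres $S^3\times S^2$ by the circle, acting on $S^3$ by the Hopf action and on $S^2$ by rotations. By O'Neill's formula [O], a Riemannian submersion does not decrease the curvature of a horizontal plane. So all sectional curvatures of the quotient are nonnegative. At each point one of them is positive, since the plane tangent to $S^3$ and orthogonal to the Hopf fibre is horizontal. \done

\head{Proof of the Main Theorem.} Let $S$ be diffeomorphic to one of the three manifolds; the diffeomorphism need not preserve orientation. Then $2q=b_1=0$ and $2p_g+1\le b_2\le2$, so $p_g=q=0$. By Lemma 4.1 and Theorem 4.1, $S$ is rational.

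If $b_2=1$, it follows that $S\cong\CP^2$. If $b_2=2$, then $S\cong F_m$ for some $m\ge0$. The intersection form of $F_m$ is even exactly when $m$ is even. So $m$ is odd if $S$ is diffeomorphic to $F_1$, and even if $S$ is diffeomorphic to $S^2\times S^2$. \done

\head{Remark.} In dimension four, connected sums of manifolds of positive scalar curvature again carry such metrics [G-L]. Hence every rational surface does. So Theorem 4.1 also shows that a surface with an orientation-preserving diffeomorphism to any rational surface is rational, as first proved in [F-Q].

\section*{References}
\begin{description}
\item[{[B]}] A. Beauville, {\it Complex algebraic surfaces}, 2nd ed., Cambridge Univ. Press, 1996.
\item[{[D]}] A. Dold, ``Parametrized Borsuk--Ulam theorems'', Comment. Math. Helv. 63 (1988), 275--285.
\item[{[F-M]}] R. Friedman, J. Morgan, ``Algebraic surfaces and Seiberg--Witten invariants'', J. Algebraic Geom. 6 (1997); arXiv:alg-geom/9502026.
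\item[{[F-Q]}] R. Friedman, Z. Qin, ``On complex surfaces diffeomorphic to rational surfaces'', Invent. Math. 120 (1995); arXiv:alg-geom/9404010.
\item[{[Fu]}] M. Furuta, ``Monopole equation and the 11/8-conjecture'', Math. Res. Lett. 8 (2001), 279--291.
\item[{[Fu-M]}] M. Furuta, S. Matsuo, ``The perturbation of the Seiberg--Witten equations revisited'', arXiv:1405.1219.
\item[{[G-L]}] M. Gromov, H. B. Lawson, ``The classification of simply connected manifolds of positive scalar curvature'', Ann. of Math. 111 (1980), 423--434.
\item[{[K-M 1]}] P. Kronheimer, T. Mrowka, ``The genus of embedded surfaces in the projective plane'', Math. Res. Lett. 1 (1994), 797--808.
\item[{[K-M 2]}] P. Kronheimer, T. Mrowka, {\it Monopoles and three-manifolds}, Cambridge Univ. Press, 2007.
\item[{[L]}] C. LeBrun, ``On the scalar curvature of complex surfaces'', Geom. Funct. Anal. 5 (1995), 619--628.
\item[{[M]}] J. Morgan, {\it The Seiberg--Witten equations and applications to the topology of smooth four-manifolds}, Princeton Univ. Press, 1996.
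\item[{[O]}] B. O'Neill, ``The fundamental equations of a submersion'', Michigan Math. J. 13 (1966), 459--469.
\item[{[O-T 1]}] Ch. Okonek, A. Teleman, ``Seiberg--Witten invariants and the Van de Ven conjecture'', arXiv:alg-geom/9505013.
\item[{[O-T 2]}] Ch. Okonek, A. Teleman, ``Seiberg--Witten invariants and rationality of complex surfaces'', arXiv:alg-geom/9505014.
\item[{[O-T 3]}] Ch. Okonek, A. Teleman, ``Seiberg--Witten invariants for manifolds with $b_+=1$, and the universal wall crossing formula'', arXiv:alg-geom/9603003.
\item[{[T]}] A. Tyurin, ``The simple method of distinguishing the underlying differentiable structures of algebraic surfaces'', arXiv preprint, October 1992.
\item[{[W]}] E. Witten, ``Monopoles and four-manifolds'', Math. Res. Lett. 1 (1994), 769--796.
\item[{[Y]}] S.-T. Yau, ``Calabi's conjecture and some new results in algebraic geometry'', Proc. Nat. Acad. Sci. USA 74 (1977), 1798--1799.
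\end{description}

\end{document}
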